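# A short proof of the central limit theorem for the infinite cluster of the random-cluster model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garet proved that, for $p$ close enough to 1, the random-cluster measure on $\mathbb Z^d$ is unique and the volume of its infinite cluster in a large box has Gaussian fluctuations. We give a short proof of the full theorem, including its sharp ranges for $d=2$ and for $q=1$. One comparison with the wired measure replaces the separate uniqueness, mixing and finite-cluster estimates. It also gives the explicit general range $p>1-1/(6(d-1)q)$.

## 1. Introduction

Let $\mathcal R_{p,q}$ be the set of DLR random-cluster measures on $\mathbb Z^d$. Let $I$ be the set of vertices in infinite open clusters, and let $\Lambda_n=\{-n,\dots,n\}^d$. For $d=2$, define $p^*$ by $p^*/(1-p^*)=q(1-p)/p$. The Grimmett–Piza threshold $p_g(q)\le p_c(q)$ is the supremum of those $p$ for which the origin is connected to distance $n$ with probability $O(n^{1-d})$.

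**Theorem.** *Let $d\ge2$ and $q\ge1$, and assume one of the following:*

* *(a) $p>1-\dfrac1{6(d-1)q}$;*
* *(b) $d=2$ and $p>p_g(q)^*$;*
* *(c) $q=1$ and $p>p_c(\mathbb Z^d)$.*

*Then $\mathcal R_{p,q}$ has a single element $\phi$. With $\theta=\phi(0\in I)$, the series*
$$\sigma^2=\sum_{x\in\mathbb Z^d}\big(\phi(0\in I,\ x\in I)-\theta^2\big)$$
*converges, and*
$$\frac{|I\cap\Lambda_n|-\theta|\Lambda_n|}{|\Lambda_n|^{1/2}}\Longrightarrow\mathcal N(0,\sigma^2).$$

This is Theorem 2 of Garet [9], with an explicit value in (a) in place of his unspecified $r(q)<1$. By Beffara and Duminil-Copin [2], (b) is the whole planar supercritical phase.

**Previous proofs.** Newman and Schulman [18] observed that Newman's central limit theorem [17] reduces the problem to $\sigma^2<\infty$. For Bernoulli percolation, see also [6, 8]. Garet approximates the events $\{x\in I\}$ by local events. He then needs three separate results.

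1. A tail bound for finite clusters. It comes from Pisztora's coarse graining [19] for $d\ge3$, and from two lemmas and duality for $d=2$.
2. A mixing estimate. It is proved once with random open circuits for $d=2$, and again with random "isolation cages" for general $d$.
3. Uniqueness of the measure near $p=1$, quoted from Grimmett [11].

Parts of this can be replaced by weak mixing theorems [1, 10] or by cluster expansions [20], but that moves the work into those papers. I know of no simpler complete proof in the literature.

**What is new.** We bound the covariances by one sequence, $\theta_n-\theta$, where $\theta_n$ is the percolation probability in a wired box. We control this sequence by a comparison (Lemma 2) that holds for every $p$ and every increasing event, local or not. Applied to local events it gives uniqueness. Applied to $\{0\in I\}$ itself it gives $\sigma^2<\infty$.

None of the three results above is used, and no surrounding circuit or surface is constructed. Cases (a) and (b) differ only in a final estimate of a few lines.

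The ingredients have precedents. The "defects" below are the usual low-temperature contours, and exploring them from the boundary is the idea behind [1, 10, 11]. The parity proof of Lemma 1 is Timár's [21].

## 2. Notation and quoted facts

The case $p=1$ is trivial, so let $0<p<1$. Distances are in the supremum norm, and $E_n$ is the set of edges with both ends in $\Lambda_n$. Let $H_n(x)$ be the event that an open path joins $x$ to a vertex at distance $n$. It depends only on the edges of $x+E_n$.

We describe a configuration by its set $F$ of **closed** edges. An event is *increasing* if it is preserved by opening edges.

For disjoint edge sets $A,B$ with $A$ finite, let $k(A\mid B)$ be the number of clusters gained by closing $A$ in the configuration $B$. (Count only the clusters meeting a box that contains $A$.) For a finite edge set $E$ disjoint from $B$, the random-cluster measure on $E$ with boundary condition $B$ is
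$$\phi_E^B(F=A\cup B)\ \propto\ \Big(\frac{1-p}{p}\Big)^{|A|}q^{k(A\mid B)},\qquad A\subset E.\tag{1}$$
These measures are consistent under conditioning. The set $\mathcal R_{p,q}$ consists of the measures whose conditional law given $F\setminus E=B$ is $\phi_E^B$, for every finite $E$. The *wired* boundary condition is $B=\varnothing$. Put
$$w_n=\phi_{E_n}^\varnothing,\qquad \theta_n=w_n(0\in I)=w_n(H_n(0)).$$

We use two textbook facts [13, Chapter 4].

**(W)** The wired condition is maximal: $\phi_E^B(G)\le\phi_E^\varnothing(G)$ for increasing $G$. Here $G$ may be nonlocal, since $A\cup B\in G$ implies $A\in G$. Averaging over boundary conditions gives
$$\mu(G)\le w_n(G)\le\phi_E^\varnothing(G)\qquad(\mu\in\mathcal R_{p,q},\ E\subset E_n).\tag{2}$$

**(F)** The free infinite-volume measure, denoted $\phi$ from now on, belongs to $\mathcal R_{p,q}$. It is translation invariant and ergodic, and it satisfies the FKG inequality. Also $\phi(G)\le\mu(G)$ for $\mu\in\mathcal R_{p,q}$ and increasing $G$.

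We also use Newman's theorem, in the following form. The appendix gives a short proof.

**(N)** Let $(X_x)_{x\in\mathbb Z^d}$ be a centred, stationary, ergodic, positively associated field with $|X_x|\le1$. If $\sigma^2=\sum_x\mathbb E[X_0X_x]<\infty$, then $|\Lambda_n|^{-1/2}\sum_{x\in\Lambda_n}X_x\Rightarrow\mathcal N(0,\sigma^2)$.

Case (a) needs nothing else. As in [9], each of the two sharp ranges needs one classical decay estimate.

**(D1)** For $p<p_g(q)$, the free and wired infinite-volume measures agree, and under them the probability of $H_n(0)$ decays exponentially (Grimmett and Piza [15]).

**(D2)** For Bernoulli percolation with $p>p_c$, the probability of $H_n(0)\cap\{0\notin I\}$ decays exponentially ([5, 14]; see [12, Theorems 8.18 and 8.21], or [7] for a recent proof).

## 3. Proof of the theorem

### Step 1. Reduction to one sequence

Let $\|x\|>2n$, so that $H_n(x)$ depends only on edges outside $E_n$. By (W), the conditional probability of $H_n(0)$ given those edges is at most $\theta_n$. Hence
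$$\phi(0\in I,\ x\in I)\le\phi\big(H_n(0)\cap H_n(x)\big)\le\theta_n\,\phi(H_n(x))\le\theta_n^2.$$
Together with FKG, this gives
$$0\le\phi(0\in I,\ x\in I)-\theta^2\le2(\theta_n-\theta).$$
The field $X_x=\mathbf 1_{x\in I}-\theta$ is increasing in the configuration, so it is positively associated. By (N), it remains to prove that $\mathcal R_{p,q}=\{\phi\}$ and that
$$\theta_n-\theta\ \text{ decays exponentially.}\tag{3}$$

In case (c), boundary conditions have no effect. Uniqueness is then trivial, and (3) is (D2). We turn to (a) and (b).

### Step 2. Defects

Two edges *touch* if some unit square of the lattice contains both. In particular, an edge touches itself. The *defects* of an edge set are its connected components for this relation. An edge set *separates* $x$ from $y$ if it meets every path between them. It *encloses* $x$ if its removal leaves $x$ in a finite component.

**Lemma 1.** *If $F$ separates $x$ from $y$, or encloses $x$, then so does a single defect of $F$.*

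*Proof.* Let $C$ be the cluster of $x$, and let $\partial C\subset F$ be its edge boundary. A unit square has an even number of edges in $\partial C$, and they all lie in one defect. So for each defect $D$, every unit square has an even number of edges in $D\cap\partial C$.

Any two paths from $x$ to $y$ differ modulo 2 by a sum of unit squares. They therefore cross $D\cap\partial C$ with the same parity. Since $y\notin C$, a fixed path from $x$ to $y$ crosses $\partial C$ an odd number of times. Hence the parity is odd for some $D$, and $D\cap\partial C$ separates $x$ from $y$.

If $C$ is finite, take $y$ outside a box containing $C$ and $\partial C$. The complement of the box is connected, so $D\cap\partial C$ separates $x$ from all of it. ∎

It follows that
$$k(A\mid B)=k(A\mid\varnothing)\quad\text{if no edge of $A$ touches an edge of $B$.}\tag{4}$$
Indeed, close the edges of $A$ one at a time. Closing $e=xy$ gains a cluster exactly when the resulting closed set separates $x$ from $y$. By Lemma 1, this happens exactly when one of its defects does. Such a defect contains $e$, so it lies in $A$. Thus $B$ plays no role.

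### Step 3. The comparison

Let $F_n$ be the union of the defects of $F$ that are contained in $E_n$. In other words, we open every defect that is not contained in the box. The result dominates the wired measure.

**Lemma 2.** *For every increasing event $G$,*
$$w_n(G)\le\phi(F_n\in G).$$

*Proof.* Condition on $F\setminus E_n$, which leaves finitely many configurations, and then on $B=F\setminus F_n$. Let $E$ be the set of edges of $E_n$ that touch no edge of $B$. The configurations with $F\setminus F_n=B$ are exactly the sets $A\cup B$ with $A\subset E$, and for these $F_n=A$.

The conditional law of $F$ is therefore $\phi_E^B$. By (1) and (4), the conditional law of $F_n$ is $\phi_E^\varnothing$. By (2), this law gives $G$ probability at least $w_n(G)$. ∎

### Step 4. Defects are small

A defect *visits* the endpoints of its edges. Let $\tau_m$ be the $\phi$-probability that some defect visits both $0$ and a vertex outside $\Lambda_m$. In both remaining cases, $\tau_m$ decays exponentially.

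*Case (a).* By (1), an edge is closed with conditional probability at most $q(1-p)$, given all other edges. Each edge touches $6(d-1)$ others. The event defining $\tau_m$ requires a chain of $m+1$ distinct closed edges, the first incident to $0$ and each touching the next. So
$$\tau_m\le2d\,\big(6(d-1)q(1-p)\big)^m.$$

*Case (b).* Two edges touch exactly when their dual edges share a vertex, so defects are the open clusters of the dual configuration. That configuration has the wired law with parameter $p^*<p_g(q)$ [13, Section 6.1]. The event defining $\tau_m$ requires one of the four dual vertices $(\pm\frac12,\pm\frac12)$ to be connected to distance $m$. Apply (D1).

### Step 5. Conclusion

*Uniqueness.* Since $\tau_m\to0$, all defects are $\phi$-almost surely finite, so $F_n\uparrow F$. Let $\mu\in\mathcal R_{p,q}$, and let $G$ be the event that all edges of a given finite set are open. By (F), (2) and Lemma 2,
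$$\phi(G)\le\mu(G)\le w_n(G)\le\phi(F_n\in G)\longrightarrow\phi(G).$$
These events determine a measure, so $\mu=\phi$.

*Proof of (3).* Lemma 2 with $G=\{0\in I\}$ gives
$$\theta_n-\theta\le\phi(F\text{ encloses }0\text{ but }F_n\text{ does not}).$$
On this event, Lemma 1 gives a defect that encloses $0$ and visits a vertex outside $\Lambda_n$. This defect contains an edge of each half of the first coordinate axis. So it visits $v=(j,0,\dots,0)$ for some $j\ge0$, and it also visits a vertex at distance more than $\max(j,n-j)$ from $v$. By translation invariance,
$$\theta_n-\theta\le\sum_{j\ge0}\tau_{\max(j,n-j)}\le2\sum_{m\ge n/2}\tau_m.$$
This decays exponentially, and the theorem is proved. ∎

## 4. Two complements

Neither is needed for the theorem. Write $C(x)$ for the cluster of $x$, and put $\chi=\mathbb E[\,|C(0)|;\ 0\notin I\,]$.

**Why the sharp ranges need a decay estimate.** Condition on $C(0)$ being a given finite set that does not contain $x$. For the edges outside that set, this amounts to closing its boundary. By FKG, $x\in I$ then has probability at most $\theta$. Therefore
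$$\phi(0\in I,\ x\in I)-\theta^2=\theta(1-\theta)-\phi(0\notin I,\ x\in I)\ge\theta\,\phi(0\notin I,\ x\in C(0)).$$
Summing gives $\sigma^2\ge\theta\chi$ (compare [4, Section 4]). So any proof of (b) or (c) also proves a form of sharpness, namely $\chi<\infty$ throughout the supercritical phase.

**The Potts model.** Garet's applications also use moments of finite clusters. Here these are a by-product, because $\phi(H_n(0),\,0\notin I)\le\theta_n-\theta$. The deduction is then brief.

Let $q\ge2$ be an integer, and assume (a) or (b). Give $I$ the colour $r$, and give the finite clusters independent uniform colours. This produces the $r$-ordered Potts state at $\beta=-\frac12\log(1-p)$ [16]. Let $M_n\in\mathbb R^q$ count the colours in $\Lambda_n$. Let $e_1,\dots,e_q$ be the standard basis, $\nu=(1/q,\dots,1/q)$ and $\Sigma=\operatorname{diag}(\nu)-\nu\nu^{\mathsf T}$. Then
$$\frac{M_n-|\Lambda_n|\big((1-\theta)\nu+\theta e_r\big)}{|\Lambda_n|^{1/2}}\Longrightarrow Z(e_r-\nu)+Y,$$
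where $Z\sim\mathcal N(0,\sigma^2)$ and $Y\sim\mathcal N(0,\chi\Sigma)$ are independent.

To see this, write the left side as $S_n(e_r-\nu)+\sum_Ca_C\xi_C$, with the sum over finite clusters. Here $S_n$ is the normalized variable in the theorem and $a_C=|C\cap\Lambda_n|/|\Lambda_n|^{1/2}$. Given $F$, the $\xi_C$ are i.i.d., bounded and centred, with covariance $\Sigma$. The ergodic theorem and the moment bounds give
$$\sum_Ca_C^2=\frac1{|\Lambda_n|}\sum_{x\in\Lambda_n\setminus I}|C(x)\cap\Lambda_n|\xrightarrow{L^1}\chi,\qquad \mathbb E\sum_Ca_C^3\le\frac{\mathbb E[\,|C(0)|^2;\,0\notin I\,]}{|\Lambda_n|^{1/2}}\to0.$$
Given $F$, the characteristic function of $\sum a_C\xi_C$ at $t$ is $\exp(-\frac12t^{\mathsf T}\Sigma t\sum a_C^2)+O(\sum a_C^3)$. It converges in probability to that of $Y$. Since $S_n$ is a function of $F$, the claim follows.

In these ranges $\theta>0$; in (a), compare with Bernoulli percolation of parameter $5/6$. So the most frequent colour equals $r$ with probability tending to 1, and it may replace $r$ in the centring. Averaging over $r$ gives Garet's theorem for mixtures of ordered states.

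## Appendix. Proof of (N)

We combine Newman's monotonicity trick [17] with the characteristic-function form of Stein's method, as in Bolthausen [3].

Put $N=|\Lambda_n|$, $S=N^{-1/2}\sum_{y\in\Lambda_n}X_y$ and $\psi_n(t)=\mathbb Ee^{itS}$. Fix $R$ and let $\varepsilon_R=\sum_{\|y\|>R}\mathbb E[X_0X_y]$. For $x\in\Lambda_n$, write $S=U_x+V_x$, where $U_x$ collects the terms with $\|y-x\|\le R$.

For each real $a$, the function $v\mapsto|t|v-\cos(tv+a)$ is nondecreasing. Association gives $\mathbb E[X_x\cos(tV_x+a)]\le|t|\,\mathbb E[X_xV_x]$. Maximizing over $a$,
$$\big|\mathbb E[X_xe^{itV_x}]\big|\le|t|N^{-1/2}\varepsilon_R.$$
Taylor's formula gives $|e^{itS}-e^{itV_x}-itU_xe^{itS}|\le t^2|\Lambda_R|^2/N$. Insert both bounds into $\psi_n'(t)=iN^{-1/2}\sum_x\mathbb E[X_xe^{itS}]$. With $W=N^{-1/2}\sum_xX_xU_x$, we obtain
$$|\psi_n'(t)+\sigma^2t\,\psi_n(t)|\le|t|\,\varepsilon_R+|t|\,\mathbb E|W-\sigma^2|+t^2|\Lambda_R|^2N^{-1/2}.$$
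By the mean ergodic theorem, $W\to\sigma^2-\varepsilon_R$ in $L^1$. Letting $n\to\infty$ and then $R\to\infty$ shows that $(e^{\sigma^2t^2/2}\psi_n(t))'\to0$ locally uniformly. Since $\psi_n(0)=1$, we get $\psi_n(t)\to e^{-\sigma^2t^2/2}$. ∎
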